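\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Or}{\mathrm{O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Discriminants of singular K3 surfaces over the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a singular K3 surface over $\Q$ whose transcendental lattice is divisible by a given prime $p$ if and only if $p\le 113$ and $p\ne 71,73,89$. It follows that the primes dividing the discriminants of singular K3 surfaces over $\Q$ are $163$ and the primes up to $113$ other than $71$ and $73$, once one sets aside at most one CM field, which does not exist under GRH. We also answer a question of Sch\"utt by proving that every singular K3 surface whose discriminant has class number two admits a model over $\Q$.
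\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K3 surface $X/\C$ is called \emph{singular} if its Picard number is $20$. Its transcendental lattice $T=T(X)$ is then even, positive definite and of rank two, and one attaches to it the following invariants:
\begin{enumerate}
\item the \emph{discriminant} $d=-\det T$ and the \emph{CM field} $K=\Q(\sqrt d)$;
\item the \emph{degree of primitivity} $m$, which is the largest integer such that $T=T_0(m)$ for an even lattice $T_0$. We put $d_0=d/m^2$.
\end{enumerate}

Shioda and Inose \cite{SI} proved that every such lattice occurs and that $X$ is defined over a number field. Shafarevich \cite{Sha} proved that only finitely many singular K3 surfaces admit a model over $\Q$. The problem of determining them is open, see \cite[after Theorem 22]{Sch09}. In this work we make Shafarevich's theorem explicit and sharp as far as prime divisors are concerned, and we settle the case of class number two. We first review what is known.

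\subsubsection{Singular K3 surfaces over $\Q$}
By work of Shimada \cite{Shi} and Sch\"utt \cite{Sch07}, the field of moduli of $X$ is $\Q$ if and only if the class group $\Cl(d_0)$ is killed by $2$. There are $65$ known imaginary quadratic fields whose class group is killed by $2$. Weinberger \cite{Wei} showed that there is at most one more, and none under GRH. Elkies and Sch\"utt \cite{ES} constructed a singular K3 surface over $\Q$ for each of the $65$ fields.

The field of moduli does not depend on $m$. What limits $m$ is the Galois action on divisors: if $\NS(X)$ is generated by divisors over a number field $L$, then $L(\sqrt d)$ contains the ring class field of discriminant $d$ \cite[Theorem 2]{Sch10}. Together with Minkowski's bound for finite matrix groups this bounds $m$, but it does not say which values occur. Sch\"utt asked in \cite[Remark 32]{Sch10} whether $X$ always has a model over $\Q$ when $d$ has class number two.

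\subsection{Our results}
Our main theorem lists the primes that occur.

\begin{thm}\label{main}
A prime $p$ divides the degree of primitivity of some singular K3 surface over $\Q$ if and only if
\[
p\le 113\quad\text{and}\quad p\notin\{71,73,89\}.
\]
\end{thm}

\begin{cor}\label{disc}
Consider the singular K3 surfaces over $\Q$ whose CM field is one of the $65$ fields above; under GRH these are all the singular K3 surfaces over $\Q$. A prime $p$ divides the discriminant of one of them if and only if $p=163$, or $p\le 113$ and $p\ne 71,73$.
\end{cor}

The existence part of Theorem \ref{main} comes from the following classification.

\begin{thm}\label{towers}
Let $p$ be a prime and let $X/\C$ be a singular K3 surface.
\begin{enumerate}
\item If $T(X)\cong\begin{bmatrix}2p&p\\ p&2p\end{bmatrix}$, then $X$ has a model over $\Q$ if and only if $p\le 67$ or $p\in\{79,83,97,101,103,113\}$.
\item If $T(X)\cong\begin{bmatrix}2p&0\\ 0&2p\end{bmatrix}$, then $X$ has a model over $\Q$ if and only if $p\le 67$ or $p\in\{83,107,109\}$.
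\item If $d_0\ne-3,-4$ and $m$ has a prime factor greater than $61$, then $X$ has no model over $\Q$.
\end{enumerate}
\end{thm}

\subsubsection{Small and large class numbers}
Sch\"utt's question has a positive answer.

\begin{thm}\label{two}
Every singular K3 surface whose discriminant has class number two has a model over $\Q$.
\end{thm}

The survey \cite{Sch09} records that $|d|$ can be as large as $36\cdot427$ for a surface over $\Q$, and \cite{Sch10} mentions examples of class number $16$ and $24$. In Proposition \ref{large} we obtain a surface over $\Q$ with $|d|=869\,784\,300$ and class number $6912$.

\begin{rmk}
We do not obtain the complete list of singular K3 surfaces over $\Q$. In particular, we do not determine which composite values of $m$ occur. Our models are constructed by Galois descent, and we give no equations for them.
\end{rmk}

\subsubsection{The method}
Valloni \cite{Val} combined the Torelli theorem with the main theorem of complex multiplication to construct descent data for CM K3 surfaces over abelian extensions of the CM field, with trivial Galois action on $\NS(X)$. We use the same technique over $\Q$, where the action on $\NS(X)$ has to be nontrivial. The problem becomes that of lifting a prescribed Galois action on the discriminant form to a finite action on a lattice of signature $(1,19)$, see Theorem \ref{criterion}. We solve it with ideal lattices in cyclotomic fields, in the sense of Bayer-Fluckiger \cite{BF}, which we twist and glue as in the work of Gross and McMullen \cite{GM,McM} on automorphisms of K3 surfaces.

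\subsubsection{Notation and conventions}
\begin{itemize}
\item Number fields are subfields of $\overline\Q\subset\C$. We write $G_L$ for the absolute Galois group of $L$, and $c\in G_\Q$ for complex conjugation.
\item For an abelian group $M$ we put $\widehat M=M\otimes\widehat\Z$.
\item If $L$ is a lattice or a finite quadratic form, $L(a)$ is obtained by multiplying the form by $a$. The lattice $\langle a\rangle$ is generated by a vector of square $a$. The root lattices $\mathbf A_2,\mathbf D_8,\mathbf E_6,\mathbf E_8$ are positive definite, and $\mathbf U$ is the hyperbolic plane.
\item A \emph{Galois lattice} is an even lattice on which $G_\Q$ acts by isometries with open kernel.
\item $\varphi$ is Euler's function and $h(d)=|\Cl(d)|$.
\end{itemize}

\section{Preliminaries}

\subsubsection{Lattices}
Our reference is \cite{Nik}. The discriminant form of an even lattice $L$ is the group $D_L=L^\vee/L$, with its quadratic form $q\colon D_L\to\Q/2\Z$ and its bilinear form $b\colon D_L\times D_L\to\Q/\Z$. All our finite quadratic forms are nondegenerate. Even overlattices of $L$ correspond to isotropic subgroups $H\subset D_L$, and they have discriminant form $H^\perp/H$.

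In particular, suppose that $D_L=B\oplus J$ and $D_M=B'\oplus J(-1)$. The diagonal of $J\oplus J(-1)$ defines an overlattice of $L\oplus M$ with discriminant form $B\oplus B'$. We say that it is obtained by \emph{gluing along $J$}. If a group acts on $L$ and $M$ compatibly with these decompositions, then it acts on the overlattice.

A finite quadratic form has a signature in $\Z/8$. The signature is additive and does not change on passing to $H^\perp/H$. If $L$ has signature $(t_+,t_-)$, then $\sign D_L=t_+-t_-$. We need the following part of \cite[Theorem 1.10.1]{Nik}.

\begin{lemma}[Nikulin]\label{nikulin}
Let $Q$ be a finite quadratic form and let $t_+,t_-\ge0$ satisfy $t_+-t_-\equiv\sign Q \pmod 8$. Put $t=t_++t_-$. If every primary part of $Q$ has fewer than $t$ generators, then $Q$ is the discriminant form of an even lattice of signature $(t_+,t_-)$. The $2$-primary part may be allowed $t$ generators, provided that it has an orthogonal summand of order $2$.
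\end{lemma}

\subsubsection{Singular K3 surfaces}\label{facts}
Let $X$ be a singular K3 surface, regarded over $\overline\Q$, and let $T\subset H^2(X,\Z(1))$ be its transcendental lattice. The Hodge endomorphisms of $T$ form the order $\Oo\subset K$ of discriminant $d_0$, and $T$ is an invertible $\Oo$-module. The group of Hodge isometries of $T$ is $\mu=\Oo^\times$. It has order $6$ if $d_0=-3$, order $4$ if $d_0=-4$, and order $2$ otherwise. Any other isometry of $T$ is a reflection, and it is $\Oo$-antilinear. We identify $D_{\NS(X)}$ with $D_T(-1)$, and we use the following facts.
\begin{enumerate}
\item The Hodge lattice $T$ determines $X$ \cite{SI}. All the conjugates $\sigma X$, for $\sigma\in G_\Q$, are isomorphic to $X$ if and only if $\Cl(d_0)$ is killed by $2$ \cite{Sch07,Shi}.
\item There are elliptic curves $E_1,E_2$, with complex multiplication by the orders of discriminants $d_0$ and $d$, such that $T(E_1\times E_2)\cong T$ \cite{SM}. The Kummer surface of $E_1\times E_2$ has transcendental lattice $T(2)$, and $X$ has a model over $\Q(j(E_1),j(E_2))$ \cite[Proposition 10]{Sch07}. Hence, if $h(d)=1$, the surfaces with lattices $T$ and $T(2)$ both have models over $\Q$.
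\item Let $\Or^a(\NS(X))$ be the group of isometries that preserve the ample cone, and let $R$ be the group generated by the reflections in $(-2)$-classes. Then
\[
\Or(\NS(X))=\{\pm1\}\times\big(R\rtimes \Or^a(\NS(X))\big),
\]
and $R$ acts trivially on the discriminant form \cite[Chapter 8]{Huy}.
\item Any two primitive embeddings of $T$ into the K3 lattice differ by an isometry of the latter \cite[Theorem 1.14.4]{Nik}. So, if $N$ is an even lattice of signature $(1,19)$, every isometry $D_N\cong D_T(-1)$ is induced by an isometry $N\cong\NS(X)$. For instance $\NS(X)\cong\mathbf U\oplus\mathbf E_8(-1)^2\oplus T(-1)$.
\item Every Hodge isometry $T(Y)\to T(X)$, with $Y$ a K3 surface, is induced by an isomorphism of surfaces. Indeed, it extends to $H^2$ by (4). We compose the extension with $-1$ on the summand $\mathbf U$ if necessary, and then with an element of $R$, so that it respects the ample cones. The Torelli theorem now applies.
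\end{enumerate}

\subsubsection{Main theorem of complex multiplication}
Each $\sigma\in G_\Q$ induces an isometry $\sigma_*\colon\widehat T(X)\to\widehat T(\sigma X)$ through \'etale cohomology. Let $\art\colon\A_{K,f}^\times\to G_K^{\mathrm{ab}}$ be the Artin map, suitably normalized. The next theorem is due to Rizov \cite{Riz}. We use the formulation in \cite[Section 4]{Val}, which involves only the rational Hodge structure.

\begin{thm}\label{cm}
Let $\sigma\in G_K$ and $s\in\A_{K,f}^\times$ satisfy $\art(s)=\sigma|_{K^{\mathrm{ab}}}$. There is a Hodge isometry $\eta\colon T(X)_\Q\to T(\sigma X)_\Q$ such that $\sigma_*=\eta\circ(s/\bar s)$ on $\widehat T(X)_\Q$.
\end{thm}

\section{Descending singular K3 surfaces}

In this section we reduce descent to $\Q$ to a question about lattices. Let $\mathcal A$ be the group of semilinear automorphisms of $X$. Its elements above $\sigma\in G_\Q$ correspond to the isomorphisms $\sigma X\to X$. It acts on $H^2_{\text{\'et}}(X,\widehat\Z(1))$, preserving $\NS(X)$, the ample cone and $\widehat T$. Let
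\[
W\subset G_\Q\times\Or(\widehat T)
\]
be the image of $\mathcal A$, and let $W_K$ be the part of $W$ that lies over $G_K$. The group $W$ is compact, because it contains with finite index the graph of the Galois representation of any model of $X$ over a number field. We denote by $\widehat\Oo^1$ the group of elements of norm one in $\widehat\Oo$.

\begin{lemma}\label{W}
Assume that $\Cl(d_0)$ is killed by $2$.
\begin{enumerate}
\item The projection $W\to G_\Q$ is surjective with kernel $\mu$.
\item The group $W_K$ consists of the pairs $(\sigma,s/\bar s)$ with $\art(s)=\sigma|_{K^{\mathrm{ab}}}$ and $s/\bar s\in\widehat\Oo^1$. Its image in $\Or(\widehat T)$ is $\widehat\Oo^1$.
\item The elements of $W$ above $c$ are the pairs $(c,r)$, where $r$ is a reflection of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{facts}(5), the elements of $W$ above $\sigma$ are the pairs $(\sigma,f\circ\sigma_*)$, where $f\colon T(\sigma X)\to T$ is a Hodge isometry. Together with \ref{facts}(1), this gives (1).

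Let $\sigma\in G_K$. By Theorem \ref{cm}, the maps $f\circ\sigma_*$ are the maps $u\,s/\bar s$ that preserve $\widehat T$, with $u\in K^\times$ of norm one. By Hilbert's Theorem 90 we have $u=e/\bar e$ with $e\in K^\times$, and we may replace $s$ by $es$. The id\`elic form of Theorem 90 shows that every element of $\widehat\Oo^1$ is of the form $s/\bar s$. This proves (2).

Up to sign, $c_*$ is induced by the antiholomorphic bijection between $X(\C)$ and $cX(\C)$. So it is an isometry of the integral lattices which exchanges the two Hodge components, and (3) follows.
\end{proof}

\begin{defi}
A continuous homomorphism $\theta\colon G_\Q\to\Or(\widehat T)$ is \emph{admissible} if its graph lies in $W$.
\end{defi}

\begin{lemma}\label{admissible}
Assume that $\Cl(d_0)$ is killed by $2$.
\begin{enumerate}
\item Suppose that $\mu=\{\pm1\}$, and let $\lambda\colon W\to\{\pm1\}$ be a continuous character that is nontrivial on $\mu$. Then $\ker\lambda$ is the graph of an admissible homomorphism.
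\item Let $\lambda\colon\widehat\Oo^1\to\mu$ be a continuous homomorphism that is the identity on $\mu$, and let $r$ be a reflection of $T$. There is an admissible homomorphism with image in $\ker(\lambda)\rtimes\langle r\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed subgroup of $W$ that maps bijectively onto $G_\Q$ is the graph of an admissible homomorphism. This gives (1). In (2), the group $\{(\sigma,g)\in W_K:\lambda(g)=1\}$ maps bijectively onto $G_K$. It is normalized by the involution $(c,r)$, since $rgr=g^{-1}$. We take the group that they generate together.
\end{proof}

\begin{thm}\label{criterion}
The surface $X$ has a model over $\Q$ if and only if there are an admissible homomorphism $\theta$ and a Galois lattice $N$ of signature $(1,19)$ with an equivariant isometry $D_N\cong D_T(-1)$, where $G_\Q$ acts on $D_T$ through $\theta$.
\end{thm}

\begin{proof}
Given a model, we take its Galois representations on $\widehat T$ and on $N=\NS(X)$.

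Conversely, let $\theta$ and $N$ be given. By \ref{facts}(4) we may assume that $N=\NS(X)$, with the natural identification of discriminant forms. Composing the action on $N$ with the projections in \ref{facts}(3), we obtain homomorphisms with open kernel
\[
\varepsilon\colon G_\Q\to\{\pm1\},\qquad \rho\colon G_\Q\to\Or^a(\NS(X)).
\]
Since $R$ acts trivially on the discriminant form, $\rho$ and $\varepsilon\theta$ induce the same action on it. Moreover $\varepsilon\theta$ is admissible, because $-1\in\mu$.

We claim that the natural map
\[
\mathcal A\longrightarrow W\times_{\Or(D_T)}\Or^a(\NS(X))
\]
is an isomorphism. It is injective because an automorphism of $X$ is determined by its action on $H^2$. Let $(w,g)$ be an element of the target, and choose $a\in\mathcal A$ above $w$. Then $g\circ (a|_{\NS(X)})^{-1}$ preserves the ample cone and acts trivially on the discriminant form. It therefore extends to a Hodge isometry of $H^2$ which is the identity on $T$. By the Torelli theorem this is induced by an automorphism, and the claim follows.

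Thus $(\varepsilon\theta,\rho)$ defines a homomorphic section $G_\Q\to\mathcal A$. Choose a model of $X$ over a number field $L$, with representation $\theta_1$ on $\widehat T$. The map $\varepsilon\theta\theta_1^{-1}\colon G_L\to\mu$ is continuous, and both actions on $\NS(X)$ have open kernel. So our section agrees on an open subgroup with the one given by this model. It is therefore a descent datum relative to a finite Galois extension of $\Q$, and it is effective because $X$ is projective.
\end{proof}

\section{Bounding the degree of primitivity}

Let $p$ be an odd prime and let $U_p$ be the group of elements of norm one in $\Oo/p\Oo$. By Hensel's lemma the reduction map $\widehat\Oo^1\to U_p$ is surjective. If $p\mid d_0$, then $U_p$ is cyclic of order $2p$. If $p\nmid d_0$, it is cyclic of order $u=p-\left(\frac{d_0}{p}\right)$ and it contains $\mu$. In this second case we put
\begin{equation}\label{n}
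n=\begin{cases}
u/3&\text{if } d_0=-3\text{ and }9\nmid u,\\
u/4&\text{if } d_0=-4\text{ and }8\nmid u,\\
u&\text{otherwise.}
\end{cases}
\end{equation}
We denote by $C\subset U_p$ the subgroup of order $n$. Note that $U_p=C\mu$.

\begin{prop}\label{necessary}
Suppose that $X$ has a model over $\Q$, and let $p\ge23$ be a prime that divides $m$. Then $p\nmid d_0$ and $\varphi(n)\le18$.
\end{prop}

\begin{proof}
Let $\theta$ and $\rho$ be the representations of the model on $\widehat T$ and on $\NS(X)$. Since $p\mid m$, the $p$-torsion of $D_T$ is $p^{-1}T/T$. Hence $T/pT$ is isomorphic to a Galois submodule of $\NS(X)/p\NS(X)$.

Let $I$ be the image of $\theta(G_K)$ in $U_p$. By Lemma \ref{W} we have $\theta(G_K)\mu=\widehat\Oo^1$, so that $I\mu=U_p$. Choose $\sigma\in G_K$ that maps to a generator of $I$. The isometry $\rho(\sigma)$ has finite order and fixes an ample class. So, if it has an eigenvalue of order $k$, then $\varphi(k)\le19$. In particular its order is prime to $p$.

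The $\Oo/p\Oo$-module $T/pT$ is free of rank one, and therefore $|I|$ is prime to $p$ too. This excludes $p\mid d_0$. It follows that $\sigma$ has an eigenvalue of order $|I|$ on $T\otimes\overline\F_p$. Then so does $\rho(\sigma)$ in characteristic zero, and $\varphi(|I|)\le19$.

Finally, $u$ is the least common multiple of $|I|$ and $|\mu|$. So $|I|$ is divisible by $n$, or else $n\equiv2\pmod4$ and $|I|$ is divisible by $n/2$. In both cases $\varphi(n)\le19$, and $19$ is not a value of $\varphi$.
\end{proof}

The integers with $\varphi(n)\le18$ are
\begin{equation}\label{list}
1,2,\dots,22,\ 24,\ 26,\ 27,\ 28,\ 30,\ 32,\ 34,\ 36,\ 38,\ 40,\ 42,\ 48,\ 54,\ 60.
\end{equation}
Using \eqref{n} and $p=u\pm1$, we can list all the odd primes $p\nmid d_0$ with $\varphi(n)\le18$. For $d_0=-3$ they are
\begin{equation}\label{table3}
\begin{array}{c|cccccccc}
n&2&4&8&10&14&16&18&20\\
p&5,7&11,13&23&29,31&41,43&47&17,19&59,61\\ \hline
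n&22&26&28&32&34&36&38&54\\
p&67&79&83&97&101,103&37&113&53
\end{array}
\end{equation}
and for $d_0=-4$ they are
\begin{equation}\label{table4}
\begin{array}{c|ccccccccc}
n&1&3&5&7&8&9&11&13&15\\
p&3,5&11,13&19&29&7&37&43&53&59,61\\ \hline
n&16&17&21&24&27&32&40&48&\\
p&17&67&83&23&107,109&31&41&47&
\end{array}
\end{equation}

\section{Cyclotomic lattices}

In this section we construct the pieces from which the lattice $N$ of Theorem \ref{criterion} will be glued. Let $n\ge3$ satisfy $\varphi(n)\le18$ and let $\zeta$ be a primitive $n$-th root of unity. Put $E=\Q(\zeta)$ and $F=\Q(\zeta+\zeta^{-1})$. The field $E$ has class number one \cite[Theorem 11.1]{Was}.

We call $n$ \emph{primary} if it is a power of a prime $\ell$, or twice a power of an odd prime $\ell$. In this case the relative different $\mathfrak d_{E/F}=(\zeta-\zeta^{-1})$ is the prime of $E$ above $\ell$ if $\ell$ is odd, and its square if $\ell=2$. If $n$ is not primary, then $\mathfrak d_{E/F}=\Oo_E$ and $4\mid\varphi(n)$.

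\begin{lemma}\label{ideal}
Let $\mathfrak a\subset\Oo_F$ be a nonzero ideal. If $n$ is not primary, assume that the number of prime factors of $\mathfrak a$ that are inert in $E$, counted with multiplicity, is congruent to $\varphi(n)/4$ modulo $2$. Then $\Oo_E$ carries an even negative definite form, invariant under the roots of unity and under conjugation, whose discriminant group is isomorphic to $\Oo_E/\mathfrak a\mathfrak d_{E/F}$ as an $\Oo_E$-module.
\end{lemma}

We denote such a lattice by $L(n,\mathfrak a)$.

\begin{proof}
Let $\mathfrak d_F$ be the different of $F$. Suppose that $\mathfrak a\mathfrak d_F^{-1}$ has a totally positive generator $\alpha$, and consider the form $-\tr_{E/\Q}(\alpha x\bar y)$. It is even, since $\tr_{E/\Q}(\alpha x\bar x)=2\tr_{F/\Q}(\alpha x\bar x)$. The dual of $\Oo_E$ is $(\mathfrak a\mathfrak d_{E/F})^{-1}$, so the form has all the required properties.

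It remains to find $\alpha$. Since $E$ has class number one, it contains the narrow Hilbert class field of $F$. If $n$ is primary, then $E/F$ ramifies at a finite prime. So $F$ has narrow class number one, and we are done.

Otherwise $E$ is the narrow Hilbert class field, and we must show that $\mathfrak a$ and $\mathfrak d_F$ have the same Artin symbol in $\mathrm{Gal}(E/F)=\{\pm1\}$. The ideal $\mathfrak d_F$ is generated by $\Psi'(\zeta+\zeta^{-1})$, where $\Psi$ is the minimal polynomial of $\zeta+\zeta^{-1}$. The signs of $\Psi'$ at the $\varphi(n)/2$ real roots of $\Psi$ alternate, and all the real places of $F$ ramify in $E$. So the symbol of $\mathfrak d_F$ is $(-1)^{\varphi(n)/4}$, which is the symbol of $\mathfrak a$ by assumption.
\end{proof}

\begin{lemma}\label{line}
Let $k$ be a quadratic \'etale algebra over a finite field $k_0$ of characteristic $\ell$. Suppose that $k=\F_\ell[z]$, where $z\bar z=1$ and $z-1$ is a unit. Let $Q,Q'$ be finite quadratic forms on free $k$-modules of rank one, both invariant under $z$. Then there is a $k$-linear isometry $Q\cong Q'$. Any two antilinear isometries of $Q$ differ by an element of $k$ of norm one.
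\end{lemma}

\begin{proof}
Identify $Q$ with $k$. The adjoint of $z$ is $\bar z$, so that $b(x,y)=\ell^{-1}\tr_{k/\F_\ell}(ax\bar y)$ for some $a\in k^\times$. By symmetry $a\in k_0^\times$. Since the norm $k^\times\to k_0^\times$ is surjective, we can arrange that $a=1$, and similarly for $Q'$. The two quadratic forms then differ by a homomorphism $k\to\Q/2\Z$. This homomorphism is invariant under $z$, so it vanishes on $(z-1)k=k$. The last statement holds because the linear isometries are the elements of norm one.
\end{proof}

We return to the surface $X$, and we assume that $\Cl(d_0)$ is killed by $2$. Let $p\nmid d_0$ be an odd prime that divides $m$ exactly once, and let $D_p=p^{-1}T/T$ be the $p$-part of $D_T$. Let $n$ and $C$ be as in \eqref{n}.

\begin{prop}\label{block}
Assume that $n\ge3$, that $\varphi(n)\le18$, and that we are in one of the following cases:
\begin{enumerate}
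\item $n$ is primary;
\item $n$ is not primary, and $p$ is inert in $K$ if and only if $\varphi(n)\equiv4\pmod8$;
\item $n\in\{15,20,24,36,48\}$, and \textup{(2)} does not hold.
\end{enumerate}
Then there are a reflection $r$ of $T$ and an even negative definite lattice $L$, with an action of $\Delta=C\rtimes\langle r\rangle$, such that $D_L\cong D_p(-1)\oplus J$ equivariantly, where:
\begin{itemize}
\item in case \textup{(1)}, $L$ has rank $\varphi(n)$, and $J$ is $\Z/\ell$ if $\ell$ is odd and $(\Z/2)^2$ if $\ell=2$;
\item in case \textup{(2)}, $L$ has rank $\varphi(n)$ and $J=0$;
\item in case \textup{(3)}, $L$ has rank $10,12,10,14,18$ and $J$ is $\Z/3$, $\Z/5$, $\Z/3$, $(\Z/2)^2$, $\Z/3$ respectively.
\end{itemize}
When $J=(\Z/2)^2$, the image of $\Delta$ in $\Or(J)$ has order two. When $C=U_p$, the reflection $r$ can be prescribed.
\end{prop}

\begin{proof}
Let $z$ be a generator of $C$. The map $\zeta\mapsto z$ defines a surjection $\Oo_E\to\Oo/p\Oo$ that commutes with conjugation. Its kernel is $\mathfrak p\Oo_E$ for a prime $\mathfrak p$ of $F$, and $\mathfrak p$ is inert in $E$ if and only if $p$ is inert in $K$. In cases (1) and (2) we put $L_1=L(n,\mathfrak p)$. In case (3) we write $n=\ell^an'$ as follows:
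\[
\begin{array}{c|ccccc}
n&15&20&24&36&48\\ \hline
(\ell,n')&(5,3)&(2,5)&(2,3)&(3,4)&(2,3)
\end{array}
\]
Let $\zeta'$ be a primitive $n'$-th root of unity. As $\ell$ is a primitive root modulo $n'$, the ring $k=\Z[\zeta']/(\ell)$ is a field, and conjugation acts nontrivially on it. So the kernel of the surjection $\Oo_E\to k$, $\zeta\mapsto\zeta'$, is $\mathfrak l\Oo_E$ for an inert prime $\mathfrak l$ of $F$. We put $L_1=L(n,\mathfrak p\mathfrak l)$. In all three cases Lemma \ref{ideal} applies.

By Lemma \ref{line} we can identify the $p$-part of $D_{L_1}$ with $D_p(-1)$, by an isometry under which $\zeta$ corresponds to $z$. Fix a reflection $r_0$ of $T$. By the same lemma, conjugation on $L_1$ induces $yr_0$ on $D_p$, for some $y\in U_p$. Write $y=z^j\xi$ with $\xi\in\mu$, taking $\xi=1$ if $C=U_p$, and put $r=\xi r_0$. We let $z$ act on $L_1$ by $\zeta$, and $r$ by $x\mapsto\zeta^{-j}\bar x$. This is an action of $\Delta$ which induces the given one on $D_p$. In cases (1) and (2) we take $L=L_1$, so that $J\cong\Oo_E/\mathfrak d_{E/F}$.

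In case (3) we put $L_2=L(n',(\ell))$, which exists because $n'$ is primary. By Lemma \ref{line} there is a $k$-linear isomorphism between the $\ell$-parts of $D_{L_1}$ and $D_{L_2}$ that changes the sign of the form. It carries the action of $r$ to conjugation followed by multiplication by an element of norm one. The group of such elements in $k$ has order $6,5,3,4,3$ respectively, so each of them is the image of a root of unity in $\Z[\zeta']$. Let $\xi'$ be such a lift. We let $z$ act on $L_2$ by $\zeta'$, and $r$ by $x\mapsto\xi'\bar x$. Then we glue $L_1$ and $L_2$ equivariantly along their $\ell$-parts. The resulting lattice $L$ has rank $\varphi(n)+\varphi(n')$, and $J$ is as in case (1) for $n'$.

Finally, if $J=(\Z/2)^2$, then $J$ is a cyclic module of length two over the ring of $2$-power cyclotomic integers in question. The element $z$ acts nontrivially on it, and $\Delta$ preserves its unique submodule of order two. So the image of $\Delta$ has order two.
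\end{proof}

The next lemma provides the complement of $L$.

\begin{lemma}\label{complement}
Let $Q=P\oplus Q'$ be a finite quadratic form. Assume that:
\begin{itemize}
\item $P$ is $\Z/3$ or $(\Z/2)^2$, and $\iota$ is an isometry of $P$ of order two;
\item $Q'$ is cyclic of odd order, or an orthogonal sum of two forms of order two.
\end{itemize}
Let $0\le t\le16$ satisfy $\sign Q\equiv t-18\pmod8$. Then there is an even lattice $M$ of signature $(1,19-t)$, with $D_M\cong Q$, which has an involution that induces $\iota\oplus\mathrm{id}$.
\end{lemma}

\begin{proof}
We construct $M$ as an overlattice of index two of $\Z v\oplus M'$. The involution will be the reflection in $v$.

Suppose that $P=\Z/3$. A generator of $P$ has square $2\epsilon/3$ with $\epsilon=\pm1$. Take $v^2=6\epsilon$, so that $D_{\Z v}\cong P\oplus J'$ with $J'$ of order two. Take $D_{M'}=Q'\oplus J'(-1)$ and glue along $J'$. The reflection induces $-1$ on $P$ and the identity on $Q'$.

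Suppose that $P=(\Z/2)^2$, and let $x_1,x_2$ be the two elements exchanged by $\iota$. Since $b$ is nondegenerate, $b(x_1,x_1+x_2)=1/2$, and therefore $q(x_1+x_2)=1$. Write $q(x_1)=q(x_2)=a/2$ with $a\in\Z$. Take $v^2=-4$, and take $D_{M'}=Q'\oplus(\Z/4)y$ with $q(y)=(2a+1)/4$. The element $v/2+2y$ generates an isotropic subgroup $H$ of order two. The form $H^\perp/H$ is the orthogonal sum of $Q'$ and of a group $(\Z/2)^2$ generated by $y+v/4$ and $y-v/4$. These two elements have square $a/2$, their difference has square $1$, and the reflection exchanges them.

In both cases $M'$ must have signature $(1,18-t)$ if $v^2<0$, and $(0,19-t)$ if $v^2>0$. The congruence for the signature holds by our assumption on $Q$, and the rank is at least three. So $M'$ exists by Lemma \ref{nikulin}.
\end{proof}

\section{Applications}

\subsection{Proof of Theorems \ref{main} and \ref{towers}}
If $d_0\ne-3,-4$, then $n=p\pm1$. So Theorem \ref{towers}(3) follows from Proposition \ref{necessary} and \eqref{list}. The same proposition, together with \eqref{table3} and \eqref{table4}, gives the necessity of the conditions in Theorem \ref{towers}(1), (2) and in Theorem \ref{main}. The union of the two lists in Theorem \ref{towers} is the list in Theorem \ref{main}, so it remains to construct the models.

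Let $d_0\in\{-3,-4\}$ and $m=p$. If $p\mid 2d_0$, then $d\in\{-12,-27,-16\}$ has class number one and \ref{facts}(2) applies. We may therefore assume that $(n,p)$ appears in \eqref{table3} or \eqref{table4}. Write $D_T=D_p\oplus D_0$. For $d_0=-3$ we have $D_0=\Z/3$. For $d_0=-4$, the form $D_0\cong\Oo/2\Oo$ is the discriminant form of $\langle2\rangle^2$ or of $\langle-2\rangle^2$, and $\Or(D_0)$ has order two.

\smallskip
\emph{Step 1: the definite part.} Identify $T$ with $\Oo$, and let $r_0$ be conjugation. Suppose that $n\ge3$. The non-primary values of $n$ in the tables, other than $15,20,24,36,48$, occur for
\[
(n,p)=(21,83),\ (28,83),\ (40,41),
\]
and these pairs are in case (2) of Proposition \ref{block}. So the proposition always applies. It gives $r$, $\Delta$ and $L$, with $D_L\cong D_p(-1)\oplus J$. We take $r=r_0$ when $C=U_p$.

If $n\le2$, then $C\subset\{\pm1\}$, and we take $r=r_0$, $L=T(-1)$ and $J=D_0(-1)$. For $n=1$ the action of $\Delta$ on $J$ is then trivial.

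Let $t$ be the rank of $L$. We have $t=18$ if $n\in\{27,38,48,54\}$, and $t\le16$ otherwise.

\smallskip
\emph{Step 2: the Galois action.} We define a homomorphism $\lambda\colon\widehat\Oo^1\to\mu$ that is the identity on $\mu$.
\begin{itemize}
\item Let $d_0=-3$. The component of $\lambda$ in $\{\pm1\}$ is reduction modulo $\sqrt{-3}$. Its component of order three is the projection onto the $3$-part of $U_p$ if $9\nmid u$, and reduction modulo $2$ otherwise.
\item Let $d_0=-4$. If $8\nmid u$, then $\lambda$ is the projection onto the $2$-part of $U_p$. Otherwise it is the reduction map to $(\Oo/(1+i)^3)^\times\cong\mu$.
\end{itemize}
In every case $\ker\lambda$ maps into $C$. By Lemma \ref{admissible}(2) there is an admissible $\theta$ that acts on $D_p$ through $\Delta$. This makes $L$ a Galois lattice. Note that if $d_0=-4$ and $8\mid u$, then $\theta$ acts trivially on $D_0$.

\smallskip
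\emph{Step 3: the indefinite part.} Put $Q=D_0(-1)\oplus J(-1)$, with its action of $G_\Q$. We have
\[
\sign Q=\sign D_T(-1)-\sign D_L=-2+t\equiv t-18\pmod8.
\]
Let $P=J(-1)$ if $n\ge3$ and $J=(\Z/2)^2$, and let $P=D_0(-1)$ otherwise. Let $Q'$ be the other summand of $Q$. The group $G_\Q$ acts on $P$ through a group $\{1,\iota\}$ of order two. If $Q'$ has odd order, then it is trivial or of prime order, and $G_\Q$ acts on it by signs. Otherwise $d_0=-4$ and $n\in\{1,8,16,32\}$. In that case $Q'$ is a sum of two forms of order two, with trivial action. Hence $G_\Q$ always acts on $Q$ through the group generated by $-1$ and $\iota\oplus\mathrm{id}$.

If $t\le16$, Lemma \ref{complement} gives an even lattice $M$ of signature $(1,19-t)$ with $D_M\cong Q$, and an involution $s$ of $M$ that induces $\iota\oplus\mathrm{id}$.

If $t=18$, then $(P,Q')$ is $(\Z/3,\Z/19)$ for $n=38$, it is $(\Z/3,\Z/3)$ for $n=54$, and it is $((\Z/2)^2,\Z/3)$ for $n=27,48$. For each of these summands there are two possible forms, which are opposite to each other and have signatures $2$ and $-2$. Since $\sign Q=0$, the pair $(P,Q')$ is determined up to a common sign. Consider, respectively, the lattices
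\[
\begin{bmatrix}6&3\\3&-8\end{bmatrix},\qquad
\begin{bmatrix}6&3\\3&0\end{bmatrix},\qquad
\begin{bmatrix}-4&2\\2&2\end{bmatrix}\cong\langle2\rangle\oplus\langle-6\rangle .
\]
They have signature $(1,1)$ and discriminant forms of the required shape. Let $v$ be the first basis vector and let $s$ be the reflection in $v$. In the first two cases, $s$ induces $-1$ on the summand generated by $v/3$ and the identity on its orthogonal complement. In the third case, $s$ acts nontrivially on the $2$-part and trivially on the $3$-part. So we can take for $M$ one of these lattices or its opposite.

\smallskip
\emph{Step 4: gluing.} The subgroup of $\Or(M)$ generated by $-1$ and $s$ is an elementary abelian $2$-group, so its map onto its image in $\Or(Q)$ has a section. Hence $M$ can be made into a Galois lattice with $D_M\cong Q$ equivariantly. Gluing $L$ and $M$ along $J$, we obtain a Galois lattice $N$ of signature $(1,19)$ with
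\[
D_N\cong D_p(-1)\oplus D_0(-1)=D_T(-1).
\]
By Theorem \ref{criterion}, $X$ has a model over $\Q$. \qed

\subsection{Class number two}

\begin{proof}[Proof of Theorem \ref{two}]
Since $h(d_0)$ divides $h(d)=2$, the group $\Cl(d_0)$ is killed by $2$.

\smallskip
\emph{The case $m=1$.} Here $\mu=\{\pm1\}$. We may identify $\widehat T$ with $\widehat\Oo$, endowed with the form $a\tr(x\bar y)$ for some $a\in\widehat\Z^\times$. Its dual is $d^{-1/2}\widehat\Oo$. Since $x-\bar x\in\sqrt d\,\widehat\Oo$ for all $x\in\widehat\Oo$, the conjugation $\kappa$ of $\widehat\Oo$ acts as $-1$ on $D_T$.

Let $\Gamma$ be the image of $W$ in $\Or(D_T)$. By Lemma \ref{W}, the elements of $W$ act on $\widehat T$ as $g$ or $g\kappa$, with $g\in\widehat\Oo^1$. So $\Gamma$ is the image of $\widehat\Oo^1$, and each element of $\Gamma$ is also induced by an antilinear involution $g\kappa$. In particular $\Gamma$ is an elementary abelian $2$-group.

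Let $S$ be the group of finite id\`eles $s$ with $s/\bar s\in\widehat\Oo^1$. It surjects onto $\Gamma$. If $s\in\widehat\Oo^\times$, then $s/\bar s\equiv1$ modulo $\sqrt d$, so $s/\bar s$ acts trivially on $D_T$. It follows that $S\cap K^\times\widehat\Oo^\times$ maps into $\{\pm1\}$. Hence $\Gamma/\{\pm1\}$ is a subquotient of $\A_{K,f}^\times/K^\times\widehat\Oo^\times\cong\Cl(d)$, and $|\Gamma|\le4$.

As $|d|>4$, we have $-1\ne1$ in $\Gamma$. Choose a character of $\Gamma$ that is nontrivial on $-1$. By Lemma \ref{admissible}(1), there is an admissible $\theta$ that acts on $D_T$ through a group $\{1,\tau\}$, where $\tau$ is induced by an antilinear involution $\tilde\tau$ of $\widehat T$.

The two eigenlattices of $\tilde\tau$ are even $\widehat\Z$-lattices of rank one, and their sum has finite index in $\widehat T$. Let $Q_+$ and $Q_-$ be their discriminant forms, which are finite and cyclic. Then $D_T=H^\perp/H$ for an isotropic subgroup $H\subset Q_+\oplus Q_-$. This subgroup is stable under $(1,-1)$, which induces $\tau$. Choose $t\in\{2,\dots,9\}$ with $t\equiv\sign Q_-\pmod 8$. Since $\sign Q_++\sign Q_-=2$, Lemma \ref{nikulin} gives even lattices $N_+$ and $N_-$, of signatures $(1,19-t)$ and $(0,t)$, with discriminant forms $Q_+(-1)$ and $Q_-(-1)$. Let $N$ be the overlattice of $N_+\oplus N_-$ defined by $H$. Then $D_N\cong D_T(-1)$, and the involution $(1,-1)$ of $N$ induces $\tau$. We conclude by Theorem \ref{criterion}.

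\smallskip
\emph{The case $m>1$.} The non-fundamental discriminants of class number two are
\[
-32,\ -36,\ -48,\ -60,\ -64,\ -72,\ -75,\ -99,\ -100,\ -112,\ -147.
\]
If $m$ is even and $d\ne-60$, then $h(d/4)=1$ and \ref{facts}(2) applies. The pairs $(d_0,m)=(-4,3)$, $(-4,5)$, $(-3,5)$, $(-3,7)$ are covered by Theorem \ref{towers}. Three pairs remain. For them we use that the two quadratic forms on $\Z/3$ are the discriminant forms of $\mathbf A_2(-1)$ and $\mathbf E_6(-1)$. So any such form, with a Galois action by signs, comes from a negative definite Galois lattice of rank at most six.

Let $(d_0,m)$ be $(-8,3)$ or $(-11,3)$, and write $D_T=D_3\oplus D'$. The form $D'$ is either the $2$-part of the discriminant form of $\langle6\rangle\oplus\langle12\rangle$, or $\Z/11$. In both cases $\Or(D')=\{\pm1\}$ has order two. By Lemma \ref{admissible}(1), some admissible $\theta$ acts trivially on $D'$. As $3$ splits in $K$, we have $U_3=\{\pm1\}$. So $\theta$ acts on $D_3$ through the group generated by $-1$ and a reflection, and $D_3$ is the orthogonal sum of two stable copies of $\Z/3$. Thus $D_3(-1)$ comes from a negative definite Galois lattice of rank $t\le12$. By Lemma \ref{nikulin}, there is an even lattice of signature $(1,19-t)$ with discriminant form $D'(-1)$. We give it the trivial action and apply Theorem \ref{criterion} to the direct sum.

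Let $(d_0,m)=(-15,2)$, so that $D_T=D_2\oplus\Z/3\oplus\Z/5$. By Lemma \ref{admissible}(1), some admissible $\theta$ acts trivially on $\Z/5$. As $2$ splits in $K$, the form $D_2(-1)$ is the discriminant form of $\mathbf U(2)$. This is also the discriminant form of $\mathbf D_8(-1)$, and its only nontrivial isometry is induced by the diagram automorphism of $\mathbf D_8$. So $(D_2\oplus\Z/3)(-1)$ comes from a negative definite Galois lattice of rank at most $14$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{disc}]
Let $X$ have a model over $\Q$, and write $d=m^2f^2d_K$, where $d_K$ is the discriminant of $K$. The prime divisors of $m$ are given by Theorem \ref{main}. If $p\mid f$, then $\Cl(d_0)$ has a cyclic subquotient of order $2\big(p-(\frac{d_K}{p})\big)/|\Oo_K^\times|$. Since $\Cl(d_0)$ is killed by $2$, this forces $p\le7$. The primes that ramify in one of the $65$ fields (see \cite{ES}) are $89$, $163$ and the primes up to $67$. So only the primes in the statement can divide $d$.

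Conversely, they all occur. The prime $89$ occurs for $d=-267$ by Theorem \ref{two}, the prime $163$ occurs for $d=-163$ by \ref{facts}(2), and the others occur by Theorem \ref{main}.
\end{proof}

\subsection{A large discriminant}
We end by combining several primes.

\begin{prop}\label{large}
The singular K3 surface with $d_0=-163$ and $m=2\cdot3\cdot5\cdot7\cdot11$ has a model over $\Q$. Its discriminant is $-869\,784\,300$, of class number $6912$.
\end{prop}

\begin{proof}
The five primes dividing $m$ are inert in $K$, so that $h(d)=3\cdot4\cdot6\cdot8\cdot12$. By Lemma \ref{admissible}(1), some admissible $\theta$ acts trivially on the $163$-part $D_{163}$ of $D_T$. For each $p\mid m$ we construct a negative definite Galois lattice $N_p$ with discriminant form $D_p(-1)\oplus J_p$, where the action on $J_p$ is trivial. For odd $p$ we have $C=U_p$ and $n=p+1$, and we start from the lattice $L$ of Proposition \ref{block}.
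\begin{itemize}
\item For $p=2$, all three nonzero elements of $D_2$ have square $1$. The same holds for the $2$-part of the discriminant form of $N_2=\mathbf A_2(-2)$. The Weyl group of $\mathbf A_2$ maps isomorphically onto $\Or(D_2)$, and it acts trivially on $J_2=\Z/3$.
\item For $p=3$ and $p=7$, the lattice $L$ has rank $2$ and $4$ respectively. The group $G_\Q$ acts on $J=(\Z/2)^2$ by exchanging two generators $x_1,x_2$, according to a quadratic character. Let it act on $\Z v=\langle-4\rangle$ by the same character. Let $N_p$ be the overlattice of $L\oplus\Z v$ defined by the isotropic element $x_1+x_2+v/2$. Then $J_p=\Z/4$ is generated by the invariant element $x_1+v/4$.
\item For $p=5$ we have $L=\mathbf A_2(-5)$, and a generator of $J=\Z/3$ has square $2/3$. We glue $L$ along $J$ to $\langle-6\rangle$, on which $G_\Q$ acts by the same sign as on $J$. This gives $N_5$, with $J_5=\Z/2$.
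\item For $p=11$ we are in case (2) of Proposition \ref{block}. We take $N_{11}=L$, with $J_{11}=0$.
\end{itemize}
The sum of the $N_p$ has rank $2+3+3+5+4=17$. Put $J'=\bigoplus_pJ_p$. The odd part of $(D_{163}\oplus J')(-1)$ is cyclic. Its $2$-part has three generators and an orthogonal summand of order two, and the whole form has signature $-2+17\equiv-1$. By Lemma \ref{nikulin}, it is the discriminant form of an even lattice of signature $(1,2)$. We give this lattice the trivial action, glue it to $\bigoplus_pN_p$ along $J'$, and apply Theorem \ref{criterion}.
\end{proof}

\end{document}
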